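\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{{\rm id}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\begin{frontmatter}

\title{A realization theorem for Poincar\'e maps of periodic non-Lipschitz differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which maps occur as Poincar\'e maps of periodic differential equations in $\R^n$ with a continuous right-hand side and unique solutions. For $n\ne4$ they are exactly the orientation-preserving embeddings, and the right-hand side can be given, locally, any modulus of continuity that violates the Osgood condition. For $n=3$ and $n\ge5$ we then realize every compactly supported volume-preserving homeomorphism by a divergence-free field of the same regularity. Finally, we show that none of the restrictions on the dimension and on the modulus can be removed.
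\end{abstract}

\end{frontmatter}

\section{Introduction}

\noindent Periodically forced models of mechanics, population dynamics and fluid transport are commonly studied through the Poincar\'e map $P:x(0)\mapsto x(1)$ of an equation
\begin{equation}\label{ode}
\dot x=f(t,x),\qquad f(t+1,x)\equiv f(t,x),\qquad x\in\R^n.
\end{equation}
If $f$ is continuous and solutions are unique and exist on $[0,1]$, then $P$ is an orientation-preserving embedding. Much of the topological theory of (\ref{ode}) uses nothing else about $P$, see Ortega \cite{ortega}. This raises the inverse problem: {\it is every orientation-preserving embedding $h$ the Poincar\'e map of such an equation?}

When $h$ is a diffeomorphism, one joins it to the identity by a smooth isotopy and differentiates in time. When $h$ is only a homeomorphism, the isotopies supplied by topology have no velocity. One can approximate $h$ by diffeomorphisms (Munkres \cite{munkres}, Connell \cite{connell}, M\"uller \cite{muller}) or by compositions of flows (see Rouhvarzi--Kratsios \cite{rk}), but this gives no convergence of the vector fields. Moreover, uniqueness for a limit field cannot come from the Lipschitz or Osgood criteria, because these impose a modulus of continuity on $P$. Outside those criteria uniqueness may fail drastically, see Bonatti--Franks \cite{bf}. We know of no earlier solution of the inverse problem, even for $n=2$.

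For divergence-free $f$ the question is one of attainability of fluid configurations. Shnirelman \cite{sh1,sh2} proved that smooth configurations of a cube are attainable with finite action for $n\ge3$, while unattainable configurations exist for $n=2$. Schiffer--Zizza \cite{sz} obtained the optimal exponent in his estimate of the action. These results control an integral norm of the velocity. Divergence-free fields with a prescribed non-Osgood modulus were constructed by Colombo--Kumar \cite{ck} and Liss--Luan--Tan \cite{llt}, who used them to exhibit non-uniqueness and anomalous dissipation.

The present paper solves the inverse problem in every dimension. The answer is positive for $n\ne4$ and negative for $n=4$. For compactly supported volume-preserving maps and bounded divergence-free fields, it is positive for $n=3$ and $n\ge5$ and negative for $n=2,4$. In the positive cases an arbitrary homeomorphism is realized exactly, every trajectory is unique, and $f$ may have any non-Osgood modulus, for instance $s\ln^2(1/s)$.

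We obtain $f$ from an algorithm of successive corrections. At each step the remaining error is split into a bounded number of maps acting in small disjoint cubes, and these maps are approximated by smooth flows. The main point is that the time needed depends on the size of the cubes only, and not on the maps or the accuracy. The steps therefore fit into a finite time interval. The resulting field is smooth except at the final instant, where uniqueness follows from injectivity of $h$.

The rest of the paper proceeds as follows. Section~\ref{sdef} fixes the definitions. Sections~\ref{scomp}--\ref{svol} state the realization results for compactly supported homeomorphisms (Theorem~\ref{t1}), embeddings (Theorem~\ref{t2}) and volume-preserving homeomorphisms (Theorem~\ref{t3}).

Section~\ref{salg} contains the algorithm. It rests on {\bf (i)} the deformation theorem of Edwards--Kirby \cite{ek}, which we combine with the Oxtoby--Ulam theorem \cite{ou} as Fathi \cite{fathi} did, and {\bf (ii)} conjugation by a contraction, a device used by Bauer--Maor \cite{bm} for Sobolev metrics on diffeomorphism groups.

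Contractions do not preserve volume, and Section~\ref{sfree} builds a substitute. It draws on Shnirelman's use of a third dimension to shorten planar motions, on the self-similar snake of Alberti--Crippa--Mazzucato \cite{acm}, on the maps of Knothe \cite{knothe} and the permutations of Lax \cite{lax}, and on the general position arguments of Burago--Ivanov--Polterovich \cite{bip} and Tsuboi \cite{tsuboi}. The negative results (Theorem~\ref{t4}) are proved in Section~\ref{ssharp}.

\section{Definition of an admissible field}\label{sdef}

\begin{df}
A continuous field $f:\R\times\R^n\to\R^n$, $1$-periodic in $t$, is admissible if every solution of (\ref{ode}) starting at $t=0$ exists on $[0,1]$, and any two solutions that agree at one instant agree wherever both are defined.
\end{df}

\noindent A {\it modulus} is a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ and $\omega(s)>0$ for $s>0$. It is {\it non-Osgood} if
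$$
J(r):=\int_0^r\frac{ds}{\omega(s)}<\infty,\qquad r>0.
$$
For a vector field $X$ we put
$$
[X]=\sup_{x\ne y}\frac{|X(x)-X(y)|}{\omega(|x-y|)}.
$$

An embedding of $\R^n$ in itself is a continuous injection. A homeomorphism is {\it supported in} $U$ if it is the identity outside a compact subset of $U$. Cubes and boxes have edges parallel to the axes, and $aQ$ is the cube concentric with $Q$ and $a$ times larger. We write $\|\cdot\|$ for the supremum norm and $\lambda$ for Lebesgue measure. Smooth means $C^\infty$, and products of maps are compositions. Constants denoted by $C$ depend on $n$ only.

\section{Realization of compactly supported homeomorphisms}\label{scomp}

\noindent The following theorem is the basic result of the paper.

\begin{thm}\label{t1}
Let $n\ne4$, let $\omega$ be a non-Osgood modulus, and let $h$ be a homeomorphism of $\R^n$ supported in an open cube $Q$ of side $r$. Then $h$ is the Poincar\'e map of an admissible field $f$ such that
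$$
|f(t,x)-f(t,y)|\le C\,J(r)\,\omega(|x-y|),\qquad t\in\R,\ x,y\in\R^n.
$$
Moreover, $f$ is smooth for $t\notin\mathbb{Z}$, and it vanishes for $t\in\mathbb{Z}$ and for $x\notin CQ$.
\end{thm}

\section{Global realization of embeddings}\label{semb}

\noindent Dropping the assumption on the support, we get a full description of Poincar\'e maps.

\begin{thm}\label{t2}
Let $n\ne4$. A map $h:\R^n\to\R^n$ is the Poincar\'e map of an admissible field if and only if it is an orientation-preserving embedding. Given a non-Osgood modulus $\omega$, the field can be chosen so that, on each ball, $f(t,\cdot)$ has a multiple of $\omega$ as a modulus of continuity, uniformly in $t$.
\end{thm}

\begin{cor}\label{cman}
A homeomorphism of a closed smooth manifold of dimension $n\ne4$ is the Poincar\'e map of a continuous $1$-periodic vector field with unique solutions if and only if it is isotopic to the identity.
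\end{cor}

\noindent In particular, any example from the dynamics of orientation-preserving planar embeddings is also an example of a periodic planar differential equation.

\section{Realization by divergence-free fields}\label{svol}

\noindent Incompressibility excludes the plane but costs no regularity.

\begin{thm}\label{t3}
Assume that the conditions of Theorem~\ref{t1} hold, that $n=3$ or $n\ge5$, and that $h$ preserves Lebesgue measure. Then the field $f$ of Theorem~\ref{t1} can be chosen with ${\rm div}_x f=0$.
\end{thm}

\section{The correction algorithm and proofs of the realization results}\label{salg}

\subsection{Results from topology}

\noindent We use the following known facts.

\begin{itemize}
\item[(T1)] For $n\ne4$, a homeomorphism supported in an open cube $Q$ is a uniform limit of diffeomorphisms supported in $Q$. If it preserves volume, they can be chosen to preserve volume. The first statement is due to Munkres \cite{munkres} for $n\le3$ and to Connell \cite{connell} and Bing for $n\ge5$, the second to Oh and Sikorav. See \cite[Lemma~2 and \S5]{muller}; the isotopy to the identity required there is given by the Alexander trick.

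\item[(T2)] (Edwards--Kirby \cite[Theorem~5.1, Corollary~1.3]{ek}.) (a) Let $U\subset\R^n$ be an open neighborhood of a compact set $F$, and let $\eps>0$. Every embedding $U\to\R^n$ close enough to the inclusion agrees on $F$ with a homeomorphism of $\R^n$ that is $\eps$-close to $\id$. (b) A homeomorphism of a manifold that is joined to $\id$ by a compactly supported isotopy is a finite product of homeomorphisms supported in members of any given open cover.

\item[(T3)] An orientation-preserving embedding $\R^n\to\R^n$ agrees on any given ball with a compactly supported homeomorphism. Indeed, it is isotopic to $\id$ by Kister's theorem \cite{kister} and the stable homeomorphism theorem \cite{moise,kirby,quinn}, and the isotopy extension theorem of \cite{ek} applies.

\item[(T4)] (Oxtoby--Ulam \cite{ou}.) Call a finite Borel measure on a closed box {\it good} if it has no atoms, is positive on nonempty open sets and vanishes on the boundary. Two good measures of equal mass are carried to one another by a homeomorphism fixing the boundary pointwise.

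\item[(T5)] (Moser \cite{moser}.) Let $\varphi>0$ be smooth on a connected open set $U$, and let $\varphi-1$ have compact support and zero integral. Then $\psi_*(\varphi\lambda)=\lambda$, where $\psi$ is the end of a smooth isotopy supported in $U$. For supports in a fixed compact set, $\psi$ depends smoothly on $\varphi$ and equals $\id$ when $\varphi\equiv1$.
\end{itemize}

\subsection{Motions and their duration}

\noindent Until the end of Section~\ref{sfree}, $\omega$ is a non-Osgood modulus. By concavity, $s/\omega(s)$ is nondecreasing. Treating $|x-y|\le s$ and $|x-y|\ge s$ separately, we get
\begin{equation}\label{scale}
\|X\|\le Ls,\quad \|DX\|\le L\qquad\Longrightarrow\qquad [X]\le\frac{2Ls}{\omega(s)}\le2LJ(s).
\end{equation}

A {\it motion} in an open set $U$ of {\it duration} $\tau$ is a smooth field $X(t,x)$ with compact support in $(0,\tau)\times U$ and with $[X(t,\cdot)]\le1$ for all $t$. Its {\it end map} is its flow from $0$ to $\tau$. Motions can be reversed and concatenated, and they have the following properties.

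\begin{itemize}
\item[(M1)] The flow from $0$ to $T$ of a smooth field $Y$ compactly supported in $U$ is the end map of a motion in $U$ of any duration greater than $\int_0^T[Y(t,\cdot)]\,dt$. This follows by a change of time.

\item[(M2)] Finitely many motions of duration $\tau$ in disjoint sets can be run simultaneously as one motion of duration $2\tau$. Indeed, at most two of them contribute to an increment of their sum.

\item[(M3)] Put $g^{(s)}(x)=sg(x/s)$. If $g$ is the end map of a motion $X$, then $g^{(s)}$ is the end map of a motion whose duration tends to $0$ as $s\to0$. Apply (\ref{scale}) to $sX(t,x/s)$.

\item[(M4)] If $V$ is smooth and compactly supported, and $Y(t,x)=e^{-t}V(e^tx)$, then $\int_0^\infty[Y(t,\cdot)]\,dt\le2\|V\|_{C^1}J(1)$ by (\ref{scale}).
\end{itemize}
All these operations keep divergence-free fields divergence-free.

\subsection{Approximation in bounded time}

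\begin{prop}\label{key}
There is $\gamma=\gamma(n)\ge2$ with the following properties. Let $g$ be a diffeomorphism supported in an open cube $Q$ of side $r$.
\begin{itemize}
\item[{\rm I)}] The map $g$ is a uniform limit of end maps of motions in $\gamma Q$ of duration $\gamma J(r)$.
\item[{\rm II)}] If $n\ge3$ and $g$ preserves volume, the motions can be chosen divergence-free.
\end{itemize}
\end{prop}

\noindent Two reductions apply to both parts. First, rescaling space replaces $\omega$ by $\omega(r\,\cdot)/r$, whose integral $J(1)$ is the original $J(r)$. So we may take $r=1$ and center $Q$ at $0$. Second, the maps $g\,(g^{(s)})^{-1}$, $0<s\le1$, form a smooth isotopy supported in $Q$, which equals $\id$ at $s=1$ and tends uniformly to $g$ as $s\to0$. It preserves volume if $g$ does. So we may assume that $g$ is the end map of a motion in $Q$ of some duration, divergence-free in part II.

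\medskip
\noindent{\bf Proof of part I.} Fix a smooth field $V$ supported in $2Q$ with $V(x)=-x$ on $Q$. Let $W$ be the flow of $e^{-t}V(e^tx)$ from $0$ to $\ln(1/s)$. Then $W(x)=sx$ on $Q$, so that $g=W^{-1}g^{(s)}W$. By (M1) and (M4), $W$ takes duration at most $CJ(1)$ for every $s$. By (M3), $g^{(s)}$ takes duration at most $J(1)$ for small $s$. \qed

\medskip
\noindent Part II is proved in Section~\ref{sfree}.

\subsection{Splitting a homeomorphism that is close to the identity}

\begin{lem}\label{lmeas}
Let $D$ be a closed box and let $\eps>0$. For every good measure $\nu$ on $D$ of mass $\lambda(D)$, there are a homeomorphism $\psi_0$ of $D$ fixing $\partial D$ and a diffeomorphism $\psi_1$ supported in ${\rm int}\,D$ such that
$$
(\psi_1\psi_0)_*\nu=\lambda,\qquad\|\psi_0-\id\|<\eps.
$$
If $\nu$ is the restriction of $g_*\lambda$ and $\|g-\id\|$ is small enough in terms of $D$ and $\eps$, one can also have $\|\psi_1-\id\|<\eps$.
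\end{lem}

\noindent{\bf Proof.} Cut $D$ into boxes $D_i$ of diameter less than $\eps$ by $\nu$-null hyperplanes close to those of a fixed regular grid. Take a smooth $\varphi>0$ that equals $1$ near $\partial D$ and satisfies $\int_{D_i}\varphi=\nu(D_i)$. Applying (T4) in each $D_i$ gives $\psi_0$ with $(\psi_0)_*\nu=\varphi\lambda$, and (T5) gives $\psi_1$.

In the second statement, $\nu(D_i)-\lambda(D_i)=O(\|g-\id\|)$. We take $\varphi=1+\sum_i(\nu(D_i)-\lambda(D_i))\beta_i$, where $\beta_i$ are fixed smooth functions of integral one supported near the centers of the grid cells. Then $\varphi\to1$ in $C^\infty$ as $g\to\id$, and so $\psi_1\to\id$. \qed

\medskip
\noindent Distances between sets are measured below in the maximum norm. Given a cube $R$, an {\it $r$-layer} is a finite product of homeomorphisms supported in open cubes $Q_i$ of side $r$, where the cubes $\gamma Q_i$ are pairwise disjoint and lie in the $\gamma r$-neighborhood of $R$.

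\begin{lem}\label{lsplit}
There is $N=N(n)$ such that, for every cube $R$ and every $r>0$, some $\delta(R,r)>0$ has the following property. Each homeomorphism $g$ supported in $R$ with $\|g-\id\|<\delta(R,r)$ is a product of $N$ $r$-layers. If $g$ preserves volume, the layers can be chosen to preserve volume.
\end{lem}

\noindent{\bf Proof.} Put $s=r/(2n+2)$.

\smallskip
\noindent{\bf Step 1.} {\it Cutting in one direction.} Let $g$ be close to $\id$ and equal to $\id$ outside a box $B=[a,b]\times B'$. Let $B^+=[a-s,b+s]\times B''$ be the closed $s$-neighborhood of $B$. For integers $j$ with $js\in[a,b]$, put
$$
D_j=[js-s/2,\,js+s/2]\times B'',\qquad F_j=\partial D_j\cup(D_j\cap\{x_1=js\}).
$$
On the open $s/10$-neighborhood of $F_j$, consider the map that equals $g$ where $|x_1-js|<s/10$ and equals $\id$ elsewhere. The two regions touch only where $g$ is locally the identity, and inside $B$ they are at distance at least $3s/10$. Hence this map is an embedding close to the inclusion.

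By (T2a) it agrees on $F_j$ with a homeomorphism close to $\id$. The latter fixes $\partial D_j$ and therefore preserves $D_j$. Let $g'$ equal this homeomorphism on each $D_j$ and equal $\id$ elsewhere. Then $g''=(g')^{-1}g$ is the identity outside $B^+$ and on all hyperplanes $x_1=js$, $j\in\mathbb{Z}$.

Thus $g=g'g''$. Each of the two factors acts separately in consecutive boxes of $x_1$-width at most $s$ contained in $B^+$, and fixes their boundaries. Both factors tend to $\id$ as $g\to\id$.

\smallskip
\noindent{\bf Step 2.} {\it Restoring the volume.} Let $g$ preserve volume, and put $\nu=g''_*\lambda=(g')^{-1}_*\lambda$. The second expression shows that $\nu=\lambda$ outside $\bigcup D_j$ and that $\nu(D_j)=\lambda(D_j)$. The first shows that $\nu$ and $\lambda$ give equal mass to each set $B^+\cap\{x_1<js\}$. So they give equal mass to each half into which $x_1=js$ cuts $D_j$, and $\nu$ is good on these halves.

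Lemma~\ref{lmeas}, applied to every half, gives a homeomorphism $\psi$ close to $\id$ with $\psi_*\nu=\lambda$. The factors $g'\psi^{-1}$ and $\psi g''$ preserve volume and retain the properties stated at the end of Step~1.

\smallskip
\noindent{\bf Step 3.} {\it Cutting in all directions.} Fix an integer $M\ge2n+(2n+2)\gamma$. Cut $g$ in the direction $x_1$, and sort the boxes of each factor by their number modulo $M$. This gives $2M$ factors, each acting in boxes at mutual distance at least $(M-1)s$. Cut the map in each of these boxes in the direction $x_2$, and continue in the same way.

Each cut enlarges a box by at most $s$ on every side. Hence pieces that come from different boxes of one factor commute and can be grouped together. After $n$ cuts there are $N=(2M)^n$ factors. Each acts in boxes with sides at most $(2n-1)s<r$, at mutual distance at least $(M-2n)s\ge\gamma r$, and contained in the $ns$-neighborhood of $R$. The concentric cubes of side $r$ show that the factors are $r$-layers. Only finitely many boxes occur and they do not depend on $g$, so one $\delta$ suffices for all the cuts. \qed

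\subsection{Convergence of the algorithm. Proofs of Theorems~\ref{t1} and \ref{t3}}

\noindent The two proofs are the same. For Theorem~\ref{t3}, all maps below preserve volume and all motions are divergence-free.

\smallskip
\noindent{\bf Step 1.} {\it The corrections.} Choose $r_k>0$, $k\ge1$, such that $\sum J(r_k)\le J(r)$ and $\sum2\gamma r_k\le r$. Let $R_1=\gamma Q$ and let $R_{k+1}$ be the $\gamma r_k$-neighborhood of $R_k$. Then $R_k\subset(\gamma+1)Q$. Fix positive $\delta_k\to0$ with $\delta_k\le\delta(R_k,r_k)$.

We construct motions $X_k$ in $R_{k+1}$, $k\ge0$, with end maps $\phi_k$, such that
\begin{equation}\label{err}
\|h-H_k\|<\delta_k,\qquad H_k=\phi_{k-1}\cdots\phi_0,\quad k\ge1.
\end{equation}
By (T1) and Proposition~\ref{key}, there is a suitable $X_0$ of duration $\tau_0=\gamma J(r)$.

Assume that (\ref{err}) holds for some $k$. The map $g_k=hH_k^{-1}$ is supported in $R_k$ and is $\delta_k$-close to $\id$. By Lemma~\ref{lsplit} it is a product of $N$ $r_k$-layers. Apply (T1) and Proposition~\ref{key} in every cube of every layer. Run the motions of one layer simultaneously by (M2), and run the layers one after another.

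Composition of compactly supported homeomorphisms is continuous in the uniform norm. So we can arrange $\|g_k-\phi_k\|<\delta_{k+1}$, which is (\ref{err}) for $k+1$. The motion $X_k$ has duration $\tau_k=2N\gamma J(r_k)$. At each instant it is supported in disjoint cubes of side $\gamma r_k$, so that
\begin{equation}\label{small}
\|X_k\|\le\omega(\gamma r_k)\to0.
\end{equation}

\noindent{\bf Step 2.} {\it The limit field.} The total duration is $\tau=\sum\tau_k\le CJ(r)$. Let $X$ be the concatenation of all $X_k$ on $[0,\tau)$. Put $f(t,x)=\tau X(\tau t,x)$ for $0\le t<1$, and extend $f$ periodically. This field is smooth for $0<t<1$ and vanishes for small $t\ge0$. By (\ref{small}) it is continuous at integer times. It has the required support, and $[f(t,\cdot)]\le\tau$.

\smallskip
\noindent{\bf Step 3.} {\it Uniqueness of solutions.} For $0\le t<1$ the field has a flow of diffeomorphisms $\Phi_t$. Since $f$ is bounded, $\Phi_t$ converges uniformly as $t\to1$. By (\ref{err}) the limit is $\Phi_1=h$. Therefore the solutions on $[0,1]$ are precisely the curves $t\mapsto\Phi_t(x)$. Every $\Phi_t$, including $\Phi_1$, is bijective. Hence exactly one solution passes through each point of $[0,1]\times\R^n$. By periodicity $f$ is admissible, and its Poincar\'e map is $h$. \qed

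\subsection{Proofs of Theorem~\ref{t2} and Corollary~\ref{cman}}

\noindent Uniqueness implies continuous dependence on initial conditions \cite[Ch.~II]{hartman}. So the maps $x(0)\mapsto x(t)$ form an isotopy of embeddings from $\id$ to the Poincar\'e map. This proves necessity in both statements.

For sufficiency in the corollary, cover the manifold by coordinate cubes $Q$ so small that the closure of $CQ$ stays in the chart. Apply (T2b), and concatenate the fields that Theorem~\ref{t1} gives for the factors.

Now let $h$ be an orientation-preserving embedding, and let $B_k=\{|x|\le k\}$. We construct compactly supported homeomorphisms $h_k$ with $h_k=h$ on $B_k$. The map $h_1$ is given by (T3). Given $h_k$, use (T3) to find a compactly supported $\hat h$ equal to $h$ on $B_{k+1}$. Then $g=h_k^{-1}\hat h$ is the identity on $B_k$. Put
$$
g_k=g\,(g^{(2)})^{-1},\qquad h_{k+1}=h_kg_k.
$$
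Since $g^{(2)}=\id$ on $B_{2k}\supset B_{k+1}$, we have $h_{k+1}=h$ on $B_{k+1}$.

The isotopy $g\,(g^{(s)})^{-1}$, $1\le s\le2$, is compactly supported in $\{|x|>k-1\}$. By (T2b), $g_k$ is a finite product of homeomorphisms supported in cubes of side at most $1$ inside this set. By Theorem~\ref{t1}, $g_k$ is realized by a finite concatenation of admissible fields that vanish for $|x|\le k-C$.

Rescale time to run this concatenation on $[2^{-k-1},2^{-k}]$, and run the field of $h_1$ on $[1/2,1]$. Put $f(0,\cdot)=0$ and extend $f$ periodically. On any ball only finitely many of these fields are nonzero, and $f$ vanishes there for small $t\ge0$. Thus $f$ is continuous, has the required modulus on balls, and has unique solutions. For large $k$, the solution starting from $x$ at $t=0$ rests until the time $2^{-k}$. At $t=1$ it arrives at $h_1g_1\cdots g_{k-1}(x)=h_k(x)=h(x)$. \qed

\section{Proof of the proposition on divergence-free approximation}\label{sfree}

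\noindent In this section we prove part II of Proposition~\ref{key}. Let $n\ge3$ and $I=(0,1)^n$. Denote by $G$ the group of end maps of divergence-free motions in $I$ of arbitrary duration. Call a map {\it fast} if it is the end map of a divergence-free motion in $CI$ of duration $CJ(1)$. The constant will be enlarged only a number of times bounded in terms of $n$. With this convention, inverses and bounded products of fast maps are fast. We must show that each $g\in G$ is a uniform limit of fast maps.

The plan is to move almost all the volume close to a finite set, by a change of variables near the identity. A map that avoids a family of rays issuing from this set then acts on very little volume, so its support can be contracted. Up to a small error, $g$ will be a product of three such maps and of $2n-1$ maps that permute the finite set.

A divergence-free field on a convex set has the form ${\rm div}A$, where $A$ is an antisymmetric matrix function. By {\it cutting it off} we mean passing to ${\rm div}(\chi A)$, with $\chi$ a cut-off function.

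\subsection{Motions along coordinate planes}

\begin{lem}\label{lsnake}
Let $Y(t,x)$, $0\le t\le1$, be a smooth divergence-free field supported in $(-1,2)^n$ that has only two nonzero components. Then its time-one map is fast.
\end{lem}

\noindent{\bf Proof.} We first work in $\R^3$ and fold a cylinder so that all its cross-sections become small.

\smallskip
\noindent{\bf Step 1.} {\it Blocks and chains.} Let $K=[-\frac12,\frac12]^3$, and let $D$ be a small closed disc about $0\in\R^2$. We fix two smooth embeddings $e:D\times[0,1]\to K$ of Jacobian one, called {\it blocks}. Near each end a block is a rigid motion that carries the end disc to the disc about the center of a face of $K$. Apart from the end discs, its image lies in ${\rm int}\,K$.

The straight block is a translation and joins opposite faces. The elbow joins adjacent faces. Its core $\xi(z)$ is an L-shaped plane curve with a rounded corner, parametrized with unit speed near the ends. It has the form $\xi(z)+u(w_1,z){\bf n}(z)+w_2{\bf b}$, where ${\bf n}$ is the normal within the plane and ${\bf b}$ is the normal to the plane. The function $u$ is determined by $u(0,z)=0$ and by the condition on the Jacobian.

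A {\it chain} of length $l$ is a smooth map $c:D\times[0,l]\to\R^3$ such that
$$
c(w,i+z)=M_i\,e_i(O_iw,z),\qquad 0\le z\le1,\quad i=0,\dots,l-1.
$$
Here $e_i$ are blocks, $O_i\in SO(2)$, and $M_i$ are proper rigid motions that carry $K$ to distinct cubes of the grid $K+\mathbb{Z}^3$. The derivatives of all chains are uniformly bounded. Any self-avoiding path of adjacent grid cubes, with given entry and exit faces, carries a chain. One may choose $O_0$ freely, and the other $O_i$ are then fixed by matching.

To each block $e$ we assign a chain $c^e$ of length $27$ in $3K$ that joins the centers of the same two faces. Label the cubes of each horizontal layer by pairs of digits $0,1,2$. Both chains enter from below and traverse the bottom layer in the order
$$
11,10,20,21,22,12,02,01,00.
$$
For the straight block the chain continues as follows and exits at the top:
$$
\begin{array}{ll}
\mbox{middle layer:}&00,01,02,12,11,10,20,21,22;\\
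\mbox{top layer:}&22,12,02,01,00,10,20,21,11.
\end{array}
$$
For the elbow it continues as follows and exits at the side:
$$
\begin{array}{ll}
\mbox{middle layer:}&00;\\
\mbox{top layer:}&00,01,02,12,22,21,11,10,20;\\
\mbox{middle layer:}&20,10,11,01,02,12,22,21.
\end{array}
$$
Along the first core the height is nondecreasing. Along the second it is nondecreasing and then nonincreasing. Closing either core by an arc that descends along the boundary gives a knot of bridge number one. So both cores are unknotted. The embedding $e'(w,z)=\frac13c^e(w,27z)$ takes values in $K$ and has Jacobian one.

\smallskip
\noindent{\bf Step 2.} {\it Refining one block.} Take coordinates centered at the center of a face, with the $z$-axis normal to the face. Consider the field
$$
(\ln3)\,{\rm curl}\big(\chi\cdot(-yz,\,xz,\,0)\big),
$$
where $\chi$ is radial, equals $1$ in the ball of radius $1/5$ and vanishes outside the ball of radius $1/4$. This {\it face field} is tangent to the face. It is invariant under reflection in the face and under rotations about the normal. Near the end disc, its time-one map is $(x,y,z)\mapsto(x/3,y/3,9z)$.

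Let $\sigma$ be the time-one map of the sum of the face fields at the two ends of $e$. It preserves $K$. For a suitable initial rotation in $c^e$, the embeddings $\sigma e$ and $e'$ agree near $z=0$. Near $z=1$ they agree up to a rotation of $D$. Their cores are unknotted, hence isotopic relative to neighborhoods of the ends. By uniqueness of tubular neighborhoods and isotopy extension \cite{hirsch}, there is a smooth isotopy $\psi_t$ supported in ${\rm int}\,K$ such that
\begin{equation}\label{refine}
\psi_0=\id,\qquad\psi_1\sigma e(w,z)=e'(O_{\alpha(z)}w,z).
\end{equation}
Here $O_\alpha$ is the rotation by $\alpha$, and $\alpha=\alpha_e$ is smooth and constant near the ends, with $\alpha(0)=0$.

We carry this out for a slightly larger disc, so that $\psi_1$ has Jacobian one near the tube. The complement of the image tube in ${\rm int}\,K$ is connected. By (T5) we can correct $\psi_1$ there so that it preserves volume everywhere, and (\ref{refine}) still holds. Applying (T5) with the parameter $t$ then makes the whole isotopy preserve volume, without changing its ends.

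\smallskip
\noindent{\bf Step 3.} {\it Iteration.} Let $c_0$ be the straight block. Suppose that $c_j$ is a chain of length $27^j$ in $3^jK$ whose ends lie on the boundary. Run for unit time the face fields at all face centers met by $c_j$. Then run, in each of its cubes, the rigid copy of the appropriate isotopy $\psi_t$. The fields used are bounded in $C^1$ independently of $j$.

By (\ref{refine}), the resulting map $\Psi_j$ satisfies
$$
\Psi_j\,c_j(w,s)=\tfrac13\,c_{j+1}(O_{\theta_j(s)}w,27s),\qquad
\theta_j(i+z)=\sum_{l<i}\alpha_{e_l}(1)+\alpha_{e_i}(z),
$$
where $c_{j+1}$ is a chain of length $27^{j+1}$ in $3^{j+1}K$. Indeed, this formula defines a smooth map $c_{j+1}$. In each tripled cube it is a rigid copy of $c^{e_i}$ composed with a constant rotation of $D$.

Put $W_0=\id$ and $W_{j+1}=\Psi_j^{(3^{-j})}W_j$. By (\ref{scale}), each $W_j$ takes duration at most
$$
C\sum_{i\ge0}\frac{3^{-i}}{\omega(3^{-i})}\le CJ(1).
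$$
By induction,
$$
W_j\,c_0(w,z)=3^{-j}F_j(w,27^jz),\qquad F_j(w,s)=c_j(O_{\vartheta_j(s)}w,s),
$$
where $\vartheta_0=0$ and $\vartheta_{j+1}(27s)=\vartheta_j(s)+\theta_j(s)$. This recursion keeps $\vartheta_j'$ and $\vartheta_j''$ bounded. Therefore $DF_j$ and $D^2F_j$ are bounded uniformly in $j$. So is $(DF_j)^{-1}$, because $\det DF_j=1$.

\smallskip
\noindent{\bf Step 4.} {\it Conjugation.} Write $x=(w,z,x')$, where $w$ consists of the two coordinates moved by $Y$ and $x'\in\R^{n-3}$. After a fixed similarity, $Y$ is supported in the product of the interior of the straight block and a bounded box. Multiply the fields of Step~3 by a fixed cut-off in $x'$ that equals $1$ on this box. The maps $W_j$ then become fast maps of $\R^n$.

Since $Y$ has only $w$-components, the field $(W_j)_*Y$ takes the value
$$
3^{-j}\,\partial_wF_j(w,s)\,Y\big(t,c_0(w,27^{-j}s),x'\big)
$$
at the point $(3^{-j}F_j(w,s),x')$, and it vanishes off the tube. Hence it is bounded by $L3^{-j}$ and its derivative is bounded by $L$, where $L$ depends on $Y$ but not on $j$. By (\ref{scale}), its time-one map takes duration at most $J(1)$ for large $j$. Conjugating back by $W_j$ proves the lemma. \qed

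\subsection{Triangular changes of variables}

\noindent Let $\rho$ be a smooth positive probability density on $\bar I$, and let $o$ be an ordering of the coordinates. The $l$-th component of the Knothe map $\kappa^o_\rho:\bar I\to\bar I$ is the conditional distribution function of $x_l$, given the coordinates that precede $x_l$ in $o$. This map is a diffeomorphism of $\bar I$ that carries $\rho\lambda$ to $\lambda$. For the natural ordering we write $\kappa_\rho$.

\begin{lem}\label{lknothe}
Let $a$ be a diffeomorphism of $\bar I$ that changes at most one coordinate and is increasing in it. For any $\rho$ and any orderings $o,o'$, the map $\kappa^{o'}_{a_*\rho}\,a\,(\kappa^o_\rho)^{-1}$ is the restriction to $\bar I$ of a fast map.
\end{lem}

\noindent{\bf Proof.} First let $a=\id$, and let $o,o'$ differ by the exchange of two neighbors $x_i,x_j$. Every other coordinate has the same set of predecessors in both orderings. Hence, with $\rho_t=1-t+t\rho$, the maps $\kappa^{o'}_{\rho_t}(\kappa^o_{\rho_t})^{-1}$ form a volume-preserving isotopy that starts at $\id$ and changes only $x_i$ and $x_j$. Its velocity has the components $(\partial_jH,-\partial_iH)$, where $H$ is smooth on $[0,1]\times\bar I$. Extend $H$ smoothly with support in $(-1,2)^n$ and apply Lemma~\ref{lsnake}. Any two orderings differ by fewer than $n^2$ such exchanges, which settles the case $a=\id$.

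If the coordinate changed by $a$ is the last one in an ordering $o''$, then $\kappa^{o''}_{a_*\rho}\,a=\kappa^{o''}_\rho$. The general case follows by passing from $o$ to $o''$ for $\rho$, and from $o''$ to $o'$ for $a_*\rho$. \qed

\medskip
\noindent Consequently, among maps supported in $I$, conjugation by a map of Lemma~\ref{lknothe} or by its inverse preserves fastness.

\subsection{Concentrating the volume near a finite set}

\noindent Divide $\bar I$ into $m^n$ equal cubic cells. Shift the center of each cell slightly in the direction of $x_n$, so that all the shifted points have different last coordinates. Let $S$ be the set of these points.

Denote by $\Gamma^+$, $\Gamma^-$, $\Gamma^0$ the unions of the closed rays that issue from $S$ in the coordinate directions ${\bf e}_1$, $-{\bf e}_1$, ${\bf e}_2$. Since $n\ge3$, rays issuing from different points are disjoint. Let $G^+$, $G^-$, $G^0$ consist of the elements of $G$ that equal $\id$ near the respective union.

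Take $0<\eta<1$ and a smooth $\beta\ge0$ of integral one, supported so close to $0$ that $p+{\rm supp}\,\beta$ lies inside the cell of $p$ for each $p\in S$. Put
$$
\rho(x)=\eta+(1-\eta)m^{-n}\sum_{p\in S}\beta(x-p),\qquad\Theta=\kappa_\rho.
$$
The marginal density of $(x_1,\dots,x_{n-1})$ is $1/m$-periodic in each variable. On any line parallel to ${\bf e}_n$, all cells carry the same mass. Therefore $\Theta$ maps each cell onto itself, and
\begin{equation}\label{theta}
\|\Theta^{\pm1}-\id\|\le\sqrt n/m\qquad\mbox{for all }\beta\mbox{ and }\eta.
\end{equation}

\begin{lem}\label{lrays}
Let $b\in G^+\cup G^-\cup G^0$. If the support of $\beta$ is small enough and $\eta$ is small enough, then $\Theta b\,\Theta^{-1}$ is fast.
\end{lem}

\noindent{\bf Proof.} Let $b\in G^+$. The support of $b$ misses a neighborhood of $\Gamma^+$, and the points of $S$ have distinct projections along ${\bf e}_1$. So there is a smooth function $\zeta(x_2,\dots,x_n)$ with values in $(0,1)$ such that
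$$
{\rm supp}\,b\subset\{x_1<\zeta\},\qquad S\subset\{x_1>\zeta\}.
$$
Take $\beta$ with $S+{\rm supp}\,\beta\subset\{x_1>\zeta\}$. Let $a$ be a diffeomorphism of $\bar I$ that changes only $x_1$, is increasing in it, and carries the graph of $\zeta$ to $\{x_1=1/2\}$.

On $\{x_1\le1/2\}$ the density $a_*\rho$ equals $\eta\,a_*1$. Hence on $\{x_1\le\zeta\}$ we have
$$
\kappa_{a_*\rho}\,a=\Lambda E,\qquad\Lambda={\rm diag}(\eta,1,\dots,1),\quad E=\kappa_{a_*1}\,a.
$$
The map $E$ preserves volume and does not depend on $\eta$, and $b'=EbE^{-1}\in G$. Conjugation by $\kappa_{a_*\rho}\,a\,\Theta^{-1}$ turns $\Theta b\,\Theta^{-1}$ into $\Lambda b'\Lambda^{-1}$. By Lemma~\ref{lknothe}, it suffices to show that the last map is fast.

Let $A={\rm diag}(n-1,-1,\dots,-1)$ and $T=\frac1n\ln\frac1\eta$. Then
$$
e^{TA}\Lambda=\eta^{1/n}\,\id,\qquad e^{tA}\Lambda\bar I\subset[0,e^{-t}]^n\quad\mbox{for }0\le t\le T.
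$$
Fix a compactly supported divergence-free field $V$ equal to $Ax$ on $\bar I$. The flow of $e^{-t}V(e^tx)$ from $0$ to $T$ is fast by (M4), and it equals $e^{TA}$ on $\Lambda\bar I$. So it conjugates $\Lambda b'\Lambda^{-1}$ to $(b')^{(s)}$ with $s=\eta^{1/n}$. By (M3), this map is fast for small $\eta$.

For $G^-$, reflect $x_1\mapsto1-x_1$, which is compatible with the Knothe maps. For $G^0$, let $x_2$ play the role of $x_1$, and use for $a_*\rho$ and $a_*1$ an ordering that starts with $x_2$. \qed

\begin{lem}\label{lperm}
For every permutation $\pi$ of $S$ there is $\Pi\in G$ that equals the translation by $\pi(p)-p$ near each $p\in S$, and such that $\Theta\Pi\Theta^{-1}$ is fast whenever the support of $\beta$ is small enough.
\end{lem}

\noindent{\bf Proof.} By K\"onig's theorem on regular bipartite graphs, a permutation of a product of two finite sets is a product of three permutations, which change only the first, only the second and only the first component. By induction, a permutation of the cells is a product of $2n-1$ permutations that each change one index. So it suffices to treat a permutation $\pi$ that changes only the coordinates $x_i$ and $x_n$ of the points of $S$, for some $i<n$.

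Move each $p$ to $\pi(p)$ inside $I$ and within its own $(x_i,x_n)$-plane, keeping the points distinct. Take a stream function that is linear near each moving point and is cut off nearby. It generates an isotopy $\Pi_t\in G$ that changes only $x_i,x_n$ and is a translation near each $p$. If the support of $\beta$ is small, $\Pi=\Pi_1$ preserves $\rho\lambda$.

Let $\kappa=\kappa^o_\rho$, where $x_i$ and $x_n$ come last in $o$. The isotopy $\kappa\Pi_t\kappa^{-1}$ is supported in $I$, changes only $x_i,x_n$, and has volume-preserving ends. Apply (T5) in each $(x_i,x_n)$-plane, with $t$ and the other coordinates as parameters. This makes the isotopy preserve volume and does not change its ends. So $\kappa\Pi\kappa^{-1}$ is fast by Lemma~\ref{lsnake}, and $\Theta\Pi\Theta^{-1}$ is fast by Lemma~\ref{lknothe}. \qed

\subsection{Factorization of a map that fixes the finite set}

\begin{lem}\label{lthree}
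Every $k\in G$ that equals $\id$ near $S$ is a uniform limit of products $c\,d\,b$ with $c\in G^0$, $d\in G^-$ and $b\in G^+$.
\end{lem}

\noindent{\bf Proof.} Since $n\ge3$, two curves are made disjoint by almost every small translation. Composing $k$ with such a translation, cut off inside $I\setminus S$, we may assume that $L=k(\Gamma^+)$ meets $\Gamma^-\cup\Gamma^0$ only in $S$. The group $G_L=kG^+k^{-1}$ consists of the elements of $G$ that equal $\id$ near $L$.

A {\it position} is a smooth embedding of $\Gamma^-$ in $\R^n$ that maps $\Gamma^-\cap I$ into $I$ and is the inclusion outside a compact subset of $I\setminus S$. A position is {\it reachable} if it equals $vc|_{\Gamma^-}$ with $v\in G_L$ and $c\in G^0$. The inclusion is reachable. In Steps~1--3 we show that $k|_{\Gamma^-}$ is reachable too.

\smallskip
\noindent{\bf Step 1.} {\it Extension of isotopies.} Consider a smooth path of positions whose moving part stays in a compact subset of an open set $U\subset I$. We claim that it is induced by a divergence-free field supported in $U$.

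We look for the field in the form ${\rm div}A$, where $A$ is antisymmetric and vanishes on the curves. On the curves, ${\rm div}A$ is a linear function of the normal derivatives of $A$. The derivative along a normal $\nu$ can produce any vector orthogonal to $\nu$. There are at least two independent normals, so this linear function is onto. We choose the normal derivatives to depend linearly on the prescribed velocity, extend $A$ to a tubular neighborhood, and cut it off inside $U$. This proves the claim.

\smallskip
\noindent{\bf Step 2.} {\it A path of positions.} Let $k_t$ be an isotopy from $\id$ to $k$ supported in $I$. Choose short initial pieces of the rays of $\Gamma^-$ on which $k=\id$. The restrictions of $k_t$ to these pieces form a loop in the space of their embeddings into $I$. That space is weakly homotopy equivalent to the space of ordered configurations of distinct points with nonzero tangent vectors, which is simply connected for $n\ge3$.

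Restriction is a fibration \cite{palais}. So $k_t$ can be deformed, with fixed ends, into an isotopy that fixes the short pieces; it need not preserve volume. Its restriction $u_t$ to $\Gamma^-$ is a path of positions from the inclusion to $k|_{\Gamma^-}$.

Both $u_0$ and $u_1$ meet $L$ only in $S$. Perturb the path so that $(t,y)\mapsto u_t(y)$ is transverse to $L$ away from $S$. For $n\ge4$ there are then no further intersections. For $n=3$ there are finitely many, and we may assume that they occur at different times. On a time interval without such intersections, Step~1 with $U=I\setminus L$ shows that reachability is preserved.

\smallskip
\noindent{\bf Step 3.} {\it Passing an intersection when $n=3$.} Let it occur at the time $t_0$. By transversality, there is a chart in which $L$ is the first axis and $u_t$ is the line $y\mapsto(0,y,t-t_0)$ for $t$ near $t_0$. No other part of these curves enters the chart.

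Fix a small $\epsilon>0$, and assume that $u_{t_0-\epsilon}=vc|_{\Gamma^-}$ is reachable. The set $Z=v(\Gamma^0)=vc(\Gamma^0)$ meets both $L=v(L)$ and the image of $u_{t_0-\epsilon}$ only in $S$. So it misses the endpoints of the segment $\Delta=\{0\}\times\{0\}\times[-\epsilon,0]$. Compose $v$ with a small translation cut off near $Z\cap\Delta$. This keeps $v$ in $G_L$, does not change the position, and makes $Z\cap\Delta=\emptyset$. Let $U$ be a neighborhood of $\Delta$ that misses $Z$.

Push a short piece of the line upwards inside $U$, to the graph
$$
y\mapsto(0,y,-\epsilon+\varphi(y)),\qquad0\le\varphi\le2\epsilon,\quad\varphi(0)>\epsilon.
$$
By Step~1, this push is induced by some $q\in G$ supported in $U$. Then $v^{-1}qv\in G^0$. So the new position, which is the restriction of $qvc=v\,(v^{-1}qv)\,c$, is reachable.

The new position has the form $y\mapsto u_{T(y)}(y)$, where $T=t_0-\epsilon+\varphi$ and $\varphi$ is extended to $\Gamma^-$ by zero. Deform $T$ linearly to the constant $t_0+\epsilon$. This gives a path of positions. Since $T(0)>t_0$ throughout, they meet $L$ only in $S$. Hence $u_{t_0+\epsilon}$ is reachable.

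\smallskip
\noindent{\bf Step 4.} {\it The factorization.} We now have $k=vc$ on $\Gamma^-$, where $c\in G^0$ and $v=kbk^{-1}$ with $b\in G^+$. Then $d=c^{-1}v^{-1}k=c^{-1}kb^{-1}\in G$ fixes $\Gamma^-$ pointwise, and $k=c\,d\,b$. It remains to approximate $d$ by elements of $G^-$.

The maps $d_s(x)=d(x-s{\bf e}_1)+s{\bf e}_1$, $0\le s\le1$, preserve volume and fix $\Gamma^-$ pointwise. Moreover, $d_1=\id$ near $\Gamma^-$. The velocity $X$ of the isotopy $d_{1-t}d_1^{-1}$ is divergence-free. It vanishes on $\Gamma^-$ and on a half-space $\{x_1\le a\}$ with $a>0$.

In the $\delta$-neighborhood of a ray we have $X=O(\delta)$. The homotopy formula for the contraction onto the line containing the ray gives $X={\rm div}A$ there, with $A=O(\delta^2)$ and with $A=0$ for $x_1\le a$. Cutting $A$ off in these neighborhoods gives a divergence-free field of size $O(\delta)$ that is supported in $I$ and equals $X$ near $\Gamma^-$. Its time-one map $q_\delta\in G$ agrees with $d$ near $\Gamma^-$. Thus $q_\delta^{-1}d\in G^-$, and $q_\delta^{-1}d\to d$ uniformly as $\delta\to0$. \qed

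\subsection{Proof of part II of Proposition~\ref{key}}

\noindent Let $g\in G$. In this proof the constants in $O(1/m)$ may depend on $g$. As in Lax \cite{lax}, Hall's marriage theorem gives a permutation of the cells such that the image of each cell under $g$ meets its image under the permutation. The corresponding permutation $\pi$ of $S$ satisfies $|g(p)-\pi(p)|=O(1/m)$.

After an arbitrarily small change of $g$ within $G$, the sets $g(S)$ and $S$ are disjoint. Since $n\ge3$, the points $g(p)$ can be joined to the points $\pi(p)$ by pairwise disjoint arcs in $I$ of diameter $O(1/m)$. Push the points along these arcs by divergence-free fields supported in disjoint thin neighborhoods.

Next, a germ of Jacobian one that fixes a point is joined to the identity through such germs: rescale it to its linear part, and use that $SL(n,\R)$ is connected. Cutting off the velocity of this path, we can straighten the germs at $S$ within arbitrarily small balls. We obtain $g'\in G$ that equals the translation by $\pi(p)-p$ near each $p\in S$ and satisfies $\|g'-g\|=O(1/m)$.

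Let $\Pi$ be given by Lemma~\ref{lperm}. Applying Lemma~\ref{lthree} to $\Pi^{-1}g'$, we find
$$
g''=\Pi\,c\,d\,b,\qquad\|g''-g\|=O(1/m),
$$
with $c\in G^0$, $d\in G^-$ and $b\in G^+$. Only now do we choose $\beta$, and then $\eta$, so that Lemmas~\ref{lrays} and \ref{lperm} apply to all four factors. Then $\Theta g''\Theta^{-1}$ is fast, with a constant that depends on $n$ only. By (\ref{theta}) and the Lipschitz continuity of $g$,
$$
\|\Theta g''\Theta^{-1}-g\|\le\frac{\sqrt n}{m}+\|g''-g\|+{\rm Lip}(g)\frac{\sqrt n}{m}=O(1/m).
$$
Letting $m\to\infty$ completes the proof. \qed

\section{Sharpness of the assumptions (the theorem and its proof)}\label{ssharp}

\noindent Each of the three restrictions comes from a known obstruction. These are the Osgood estimate, the failure of smoothing in dimension four (compare Donaldson--Sullivan \cite{ds}), and the winding of pairs of points in the plane (Shnirelman \cite{sh2}, Gambaudo--Lagrange \cite{gl}).

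\begin{thm}\label{t4}
In each of the following cases there is a compactly supported homeomorphism $h$ of $\R^n$, preserving volume if $n\ge2$, that is not the Poincar\'e map of any admissible field $f$ of the stated class:
\begin{itemize}
\item[{\rm I)}] $n\ge1$ and $\sup_t[f(t,\cdot)]<\infty$, where $\int_0^1ds/\omega(s)=\infty$;
\item[{\rm II)}] $n=4$ and $f$ is arbitrary;
\item[{\rm III)}] $n=2$ and $f$ is bounded and divergence-free.
\end{itemize}
\end{thm}

\noindent{\bf Proof.} {\bf Case I.} If $[f(t,\cdot)]\le L$, then the Poincar\'e map satisfies
$$
\int_{|x-y|}^{|P(x)-P(y)|}\frac{ds}{\omega(s)}\le L,\qquad x\ne y.
$$
Take disjoint balls of radii $r_k$ that converge to a point. Choose $0<s_k<r_k$ with $\int_{s_k}^{r_k}ds/\omega(s)\ge k$. In the $k$-th ball take a compactly supported diffeomorphism, volume-preserving if $n\ge2$, that sends two points at distance $s_k$ to two points at distance $r_k$. Together these maps form a homeomorphism that violates the estimate for every $L$.

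\smallskip
\noindent{\bf Case II.} Call a map {\it smoothable} if it is a locally uniform limit of diffeomorphisms of $\R^4$. Every Poincar\'e map is smoothable. Indeed, if we mollify and truncate $f$, the flows converge because the solutions of (\ref{ode}) are unique \cite[Theorem~II.3.2]{hartman}.

There is an open set $\Omega\subset\R^4$ that is homeomorphic but not diffeomorphic to $\R^4$, see De Michelis--Freedman \cite{df}. Let $\phi:\R^4\to\Omega$ be an orientation-preserving homeomorphism. By (T3), it agrees on the ball $B_k$ with a compactly supported homeomorphism $h_k$.

Assume that all $h_k$ are smoothable. A diffeomorphism close enough to $\phi$ on $B_k$ maps $B_k$ into $\Omega$. By degree theory, the interior of its image contains $\phi(B_{k-1})$. Hence $\Omega$ is the union of a sequence of smoothly embedded closed balls, each in the interior of the next. By the disc theorem \cite[Ch.~8]{hirsch}, such a union is diffeomorphic to $\R^4$, a contradiction. So some $h_k$ is not smoothable.

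Apply Lemma~\ref{lmeas} to $\nu=(h_k)_*\lambda$ on a large box. The smoothable maps form a closed set, so $\psi_0h_k$ is not smoothable when $\eps$ is small. Since $\psi_1$ is a diffeomorphism, $h=\psi_1\psi_0h_k$ is not smoothable either, and it preserves volume.

\smallskip
\noindent{\bf Case III.} Identify $\R^2$ with $\mathbb{C}$. Let $h(0)=0$ and $h(x)=e^{i\varphi(|x|)}x$, where $\varphi$ is continuous on $(0,\infty)$, equals $r^{-4}$ for $r\le1$ and vanishes for $r\ge2$. Assume that $h$ is the Poincar\'e map of a bounded divergence-free admissible field $f$. The flow $\Phi_t$ of $f$ preserves area, being the limit of the flows of mollified fields.

For $x\ne y$, let $w(x,y)$ be the increment of $\arg(\Phi_t(x)-\Phi_t(y))$ over $0\le t\le1$. Then
$$
|w(x,y)|\le\int_0^1\frac{2\|f\|\,dt}{|\Phi_t(x)-\Phi_t(y)|}.
$$
The integral of $1/|x-y|$ in $y$ over any set of area $\pi$ is at most $2\pi$. Hence $w$ is integrable on $B_1\times B_1$.

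Let $w_0$ be the same increment for the isotopy $e^{it\varphi(|x|)}x$. The function $w-w_0$ is continuous on the connected set $\{x\ne y\}$ and takes values in $2\pi\mathbb{Z}$, so it is constant. For $|y|<|x|$ we have $|w_0(x,y)-\varphi(|x|)|\le\pi$. But
$$
\iint_{|y|<|x|<1}\varphi(|x|)\,dy\,dx=2\pi^2\int_0^1\frac{dr}{r}=\infty,
$$
which contradicts the integrability of $w$. \qed

\section{Conclusions}

\noindent Outside dimension four, a Poincar\'e map of a continuous periodic equation with unique solutions has no property beyond being an orientation-preserving embedding. This stays true under any local non-Osgood bound on the right-hand side. So the Osgood condition is exactly the point at which a modulus of continuity of the field begins to restrict its Poincar\'e map, even when uniqueness is assumed separately. For compactly supported maps, incompressibility adds only the preservation of volume when $n=3$ or $n\ge5$.

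In the exceptional dimensions we proved that some maps cannot be realized, but we have not described those that can. In particular, we do not know whether every smoothable compactly supported homeomorphism of $\R^4$ is a Poincar\'e map. Proposition~\ref{key} holds for $n=4$, but the factors produced by Lemma~\ref{lsplit} are not known to be smoothable.

\begin{thebibliography}{99}

\bibitem{acm} G. Alberti, G. Crippa, A. L. Mazzucato, Exponential self-similar mixing by incompressible flows, J. Amer. Math. Soc. 32 (2019) 445--490.

\bibitem{bm} M. Bauer, C. Maor, Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics, Calc. Var. Partial Differential Equations 60 (2021).

\bibitem{bf} C. Bonatti, J. Franks, A H\"older continuous vector field tangent to many foliations, arXiv:math/0303291.

\bibitem{bip} D. Burago, S. Ivanov, L. Polterovich, Conjugation-invariant norms on groups of geometric origin, Adv. Stud. Pure Math. 52 (2008) 221--250.

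\bibitem{ck} R. Colombo, A. Kumar, Sharpness of the Osgood criterion for the continuity equation with divergence-free vector fields, arXiv:2601.12096.

\bibitem{connell} E. H. Connell, Approximating stable homeomorphisms by piecewise linear ones, Ann. of Math. 78 (1963) 326--338.

\bibitem{df} S. De Michelis, M. H. Freedman, Uncountably many exotic $\R^4$'s in standard 4-space, J. Differential Geom. 35 (1992) 219--254.

\bibitem{ds} S. K. Donaldson, D. P. Sullivan, Quasiconformal 4-manifolds, Acta Math. 163 (1989) 181--252.

\bibitem{ek} R. D. Edwards, R. C. Kirby, Deformations of spaces of imbeddings, Ann. of Math. 93 (1971) 63--88.

\bibitem{fathi} A. Fathi, Structure of the group of homeomorphisms preserving a good measure on a compact manifold, Ann. Sci. \'Ecole Norm. Sup. 13 (1980) 45--93.

\bibitem{gl} J.-M. Gambaudo, M. Lagrange, Topological lower bounds on the distance between area preserving diffeomorphisms, Bol. Soc. Brasil. Mat. 31 (2000) 9--27.

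\bibitem{hartman} P. Hartman, Ordinary Differential Equations, Wiley, 1964.

\bibitem{hirsch} M. W. Hirsch, Differential Topology, Springer, 1976.

\bibitem{kirby} R. C. Kirby, Stable homeomorphisms and the annulus conjecture, Ann. of Math. 89 (1969) 575--582.

\bibitem{kister} J. M. Kister, Microbundles are fibre bundles, Ann. of Math. 80 (1964) 190--199.

\bibitem{knothe} H. Knothe, Contributions to the theory of convex bodies, Michigan Math. J. 4 (1957) 39--52.

\bibitem{lax} P. D. Lax, Approximation of measure preserving transformations, Comm. Pure Appl. Math. 24 (1971) 133--135.

\bibitem{llt} K. L. Liss, K. Luan, C. Tan, Sharpness of the Osgood threshold for anomalous dissipation and non-uniqueness in passive scalar transport, arXiv:2611.24784.

\bibitem{moise} E. E. Moise, Geometric Topology in Dimensions 2 and 3, Springer, 1977.

\bibitem{moser} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965) 286--294.

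\bibitem{muller} S. M\"uller, Uniform approximation of homeomorphisms by diffeomorphisms, Topology Appl. 178 (2014) 315--319; arXiv:0901.1002.

\bibitem{munkres} J. Munkres, Obstructions to the smoothing of piecewise-differentiable homeomorphisms, Ann. of Math. 72 (1960) 521--554.

\bibitem{ortega} R. Ortega, Periodic Differential Equations in the Plane: A Topological Perspective, De Gruyter, 2019.

\bibitem{ou} J. C. Oxtoby, S. M. Ulam, Measure-preserving homeomorphisms and metrical transitivity, Ann. of Math. 42 (1941) 874--920.

\bibitem{palais} R. S. Palais, Local triviality of the restriction map for embeddings, Comment. Math. Helv. 34 (1960) 305--312.

\bibitem{quinn} F. Quinn, Ends of maps III: dimensions 4 and 5, J. Differential Geom. 17 (1982) 503--521.

\bibitem{rk} H. Rouhvarzi, A. Kratsios, Autonomous-flow-based generation, arXiv:2511.09902.

\bibitem{sz} S. Schiffer, M. Zizza, On incompressible flows in discrete networks and Shnirelman's inequality, arXiv:2410.01576.

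\bibitem{sh1} A. I. Shnirelman, On the geometry of the group of diffeomorphisms and the dynamics of an ideal incompressible fluid, Mat. Sb. 128 (1985) 82--109.

\bibitem{sh2} A. I. Shnirelman, Attainable diffeomorphisms, Geom. Funct. Anal. 3 (1993) 279--294.

\bibitem{tsuboi} T. Tsuboi, On the uniform perfectness of diffeomorphism groups, Adv. Stud. Pure Math. 52 (2008) 505--524.

\end{thebibliography}

\end{document}
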